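\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\D}{\mathbb{D}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title{Critical behaviour of the annealed pinning model with slowly decaying Gaussian correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the annealed pinning model with loop exponent $\alpha$ when the disorder is Gaussian with summable correlations $(\rho_n)$. Its critical exponent was known to be the homogeneous one if $\sum n|\rho_n|<\infty$, with sharp asymptotics for exponentially decaying correlations. We obtain sharp asymptotics under $\sum n|\rho_n|<\infty$ alone. When $\alpha<1$ we obtain them at every temperature if $\rho_n=o(n^{-2})$, and this condition is optimal. At high temperature a weaker summability condition suffices, which for $|\rho_n|\approx n^{-a}$ reads $a>2\min(\alpha,1)$. Below this threshold the sign of the correlations decides. For positive decreasing correlations the transition is of first order, contrary to what had been predicted. For negative correlations the critical exponent is $2/a$.
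\end{abstract}

\vspace{1cm}
In a pinning model with Gaussian disorder, averaging over the disorder produces a pair interaction between the contact points, proportional to the correlation function. Poisat \cite{P} and Berger \cite{B} proved that this interaction leaves the critical exponent unchanged if $\sum n|\rho_n|$ is finite. That assumption makes the interaction between two half-lines uniformly bounded, and both proofs rest on this bound. Here we treat correlations for which the bound fails, and we show that three different critical behaviours occur.

Section 1 recalls the model and the earlier results, and Section 2 contains our statements. Section 3 introduces the pressure and the measures used in the proofs. Sections 4, 5 and 6 prove Theorems \ref{hom}, \ref{pos} and \ref{neg} respectively. Sections 5 and 6 can be read without Section 4.

\section{Introduction}

\paragraph{The general model.}
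Let $\tau=(\tau_i)_{i\geq0}$ be a renewal process started at $0$, with law $P$ and interarrival distribution
\[
K(n)=L(n)n^{-(1+\alpha)}>0\quad(n\geq1),\qquad \sum_{n\geq1}K(n)=1,
\]
where $\alpha\geq0$ and $L$ is slowly varying. Write $\delta_n=\ind{\{n\in\tau\}}$. For an independent random sequence $\omega$, $\beta\geq0$ and $h\in\mathbb{R}$, the annealed partition function and free energy are
\[
Z^a_{n,\beta,h}=\mathbb{E}E\Big[e^{\sum_{k=1}^n(\beta\omega_k+h)\delta_k}\delta_n\Big],\qquad F^a(\beta,h)=\lim_{n\to\infty}\frac1n\log Z^a_{n,\beta,h}.
\]
The annealed critical point is $h_c^a(\beta)=\sup\{h:F^a(\beta,h)=0\}$. Our object of study is
\[
f_\beta(\delta):=F^a(\beta,h_c^a(\beta)+\delta),\qquad\delta\searrow0.
\]
The \emph{annealed critical exponent} is the limit of $\log f_\beta(\delta)/\log\delta$. The transition is of \emph{first order} if $f_\beta(\delta)\sim c\delta$ for some $c>0$. By convexity this is equivalent to $\liminf f_\beta(\delta)/\delta>0$.

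\paragraph{Homogeneous case.}
The function $f_0$ is the inverse of $\Psi_0(F)=-\log\sum_nK(n)e^{-Fn}$. For $\alpha>0$ it is regularly varying at $0$ with index $\max(1,1/\alpha)$, see \cite[Theorem 2.1]{G}. The transition is of first order exactly when $K$ has finite mean.

\paragraph{Correlated case.}
Let $\omega$ be Gaussian with correlations $(\rho_n)$. For $\alpha>0$, Poisat \cite[Theorems 2.1 and 2.2]{P} proved that $f_\beta\asymp f_0$ if $\sum n|\rho_n|<\infty$. He also proved that $f_\beta/f_0$ converges if $\rho$ decays exponentially, using a theorem of Sarig \cite{S}. Berger \cite{B} independently obtained two-sided bounds for small $\beta$ and $\rho_n\sim cn^{-a}$, with $c>0$ and $a>2$. The later works \cite{BP,GLZ,SWW} concern the quenched model, and to our knowledge the annealed exponent was not known for any power law with $1<a\leq2$.

In the hierarchical model, Berger and Toninelli \cite{BT} proved that the annealed behaviour is homogeneous at small $\beta$ under the analogue of $a>\max(1,2\min(\alpha,1))$. They showed that some critical properties change below this threshold. On this basis it was predicted in \cite[Figure 1]{B}, for $\rho_n\sim cn^{-a}$ with $c>0$ and $a>1$, that the annealed exponent equals the homogeneous one if $a>2\min(\alpha,1)$ and is strictly larger if $a<2\min(\alpha,1)$.

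\section{Model and results}

\paragraph{Assumptions and preliminaries.}
From now on $\omega$ is a centered stationary Gaussian sequence with unit variance, $\rho_n=\mathbb{E}(\omega_0\omega_n)$, and $\sum|\rho_n|<\infty$. Integrating over $\omega$ gives
\begin{equation}\label{ann}
Z^a_{n,\beta,h}=E\Big[\exp\Big(\Big(h+\frac{\beta^2}2\Big)\sum_{k=1}^n\delta_k+\beta^2\sum_{1\leq k<l\leq n}\rho_{l-k}\delta_k\delta_l\Big)\delta_n\Big],
\end{equation}
and $F^a$ is well defined \cite[Proposition 2.1]{P}. Set
\[
M(n)=\sum_{m\leq n}mK(m),\qquad v_n=\max_{m\leq n}\frac m{M(m)^2},\qquad\|\rho\|_K=\sum_{n\geq1}v_n\sup_{m\geq n}|\rho_m|.
\]
We use Karamata's theorem, Potter's bounds and the uniform convergence theorem for regularly varying functions \cite[Section 1.5]{BGT}. They give $v_n\asymp1$ if $\alpha<1/2$ and $v_n\asymp n/M(n)^2$ if $\alpha>1/2$. For $\alpha<1$ we have $n/M(n)^2\asymp n^{2\alpha-1}L(n)^{-2}$.

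\paragraph{Main results.}
The first theorem gives conditions under which the homogeneous behaviour persists, in its sharp form.

\begin{theo}\label{hom}
There is a numerical constant $\varepsilon_0>0$ with the following property. Let $\beta>0$ and assume one of the two conditions:
\begin{enumerate}
\item[(a)] $\rho=\rho'+\rho''$, where $\sum n|\rho'_n|<\infty$ and
\[
\beta^2\|\rho''\|_K\leq\varepsilon_0\exp\Big(-7\beta^2\sum_{n\geq1}n|\rho_n'|\Big);
\]
\item[(b)] $\alpha<1$, $\|\rho\|_K<\infty$ and $\rho_n\leq0$ for all large $n$.
\end{enumerate}
Then there is $c_\beta\in(0,\infty)$ such that
\begin{equation}\label{sharp}
f_\beta(\delta)=f_0\big((c_\beta+o(1))\delta\big)\qquad\text{as }\delta\searrow0.
\end{equation}
In particular $f_\beta(\delta)\sim c_\beta^{\max(1,1/\alpha)}f_0(\delta)$ if $\alpha>0$.
\end{theo}

\begin{cor}\label{cor1}
The relation \eqref{sharp} holds
\begin{enumerate}
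\item for all $\beta$, if $\sum n|\rho_n|<\infty$;
\item for all $\beta$, if $\alpha<1$ and $\rho_n=o(n^{-2})$;
\item for small $\beta$, if $\|\rho\|_K<\infty$, for instance if $\rho_n=O(n^{-a})$ with $a>\max(1,2\min(\alpha,1))$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\rho''=0$ for item 1 and $\rho'=0$ for item 3. For item 2 take $\rho'_n=\rho_n\ind{\{n\leq R\}}$ with $R$ large. Then $\sum n|\rho'_n|=o(\log R)$, while $\|\rho''\|_K=O(R^{-\xi})$ for some $\xi>0$.
\end{proof}

The next two theorems describe what happens for slower decay.

\begin{theo}\label{pos}
Assume that $\rho_n$ is positive and nonincreasing for large $n$.
\begin{enumerate}
\item For every $\beta>0$ there is $c>0$ such that $f_\beta(\delta)\geq f_0(c\delta)$ for small $\delta$.
\item If $\rho$ is regularly varying with index $-a$, where $a<2$, and
\begin{equation}\label{div}
\sum_{n\geq1}\frac{n\rho_n}{M(n)^2}=\infty,
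\end{equation}
then the transition is of first order for every $\beta>0$.
\item If $\liminf n^2\rho_n>0$, then the transition is of first order for all large $\beta$, whatever the value of $\alpha\geq0$.
\end{enumerate}
\end{theo}

\begin{theo}\label{neg}
Assume that $\alpha>0$ and that $-\rho_n\asymp n^{-a}$ for large $n$, with $a>1$. For every $\beta>0$ the annealed critical exponent exists and equals $\max(1,1/\alpha,2/a)$. If $a<2\min(\alpha,1)$, then $f_\beta(\delta)\asymp\delta^{2/a}$ as $\delta\searrow0$.
\end{theo}

\begin{rmk}\rm
These results show that Corollary \ref{cor1} is optimal in two ways. In its item 2, $o(n^{-2})$ cannot be replaced by $O(n^{-2})$. Next, let $\rho$ be eventually nonincreasing and regularly varying with index in $(-2,-1)$. Then \eqref{div} is equivalent to $\|\rho\|_K=\infty$, so there is an exact dichotomy. If \eqref{div} holds, the transition is of first order for every $\beta>0$. If it fails, then $\alpha<1$ and \eqref{sharp} holds for small $\beta$.
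\end{rmk}

For $0<\alpha<1$ and $|\rho_n|\sim cn^{-a}$ with $a>1$, the annealed exponent is as follows.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
 & $\rho_n<0$ & $\rho_n>0$, nonincreasing\\ \hline
$a>2$ & $1/\alpha$ & $1/\alpha$\\ \hline
$2\alpha<a\leq2$ & $1/\alpha$ & $1/\alpha$ for small $\beta$, $1$ for large $\beta$\\ \hline
$a<2\alpha$ & $2/a$ & $1$\\ \hline
\end{tabular}
\end{center}
The line $a=2\alpha$ belongs to the last row if $\sum n^{-1}L(n)^{-2}=\infty$, and to the middle row otherwise. For $\alpha\geq1$ the exponent is $\max(1,2/a)$ in the negative case and $1$ in the positive case.

\begin{rmk}\rm
The first half of the prediction in \cite{B} is therefore true at high temperature, although it can fail at low temperature. The second half is false, for example for $\rho_n=(1+n)^{-a}$. A larger exponent does appear for negative correlations, and its value $2/a$ is the one proposed by Weinrib and Halperin \cite{WH} for quenched systems with long-range disorder. An example is fractional Gaussian noise with Hurst index $H<1/2$, for which the exponent is $\max(1,1/\alpha,1/(1-H))$.
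\end{rmk}

\begin{rmk}\rm
We do not determine the behaviour at intermediate $\beta$ in the middle row of the table. We also do not know whether monotonicity can be dropped in Theorem \ref{pos}.
\end{rmk}

\paragraph{Outline of the proofs.}
As in \cite{P}, we take the interarrival times as spins and characterize $f_\beta$ through a pressure. The slope of the pressure is a mean interarrival time, and this is what we estimate.

For Theorem \ref{hom} we show, by induction on the range of the interaction, that the number of contacts in an interval has Gaussian tails. This controls the interaction between two half-lines. Comparing the two-sided measure with a product of one-sided measures is a known device, see \cite{BLP} for uniqueness questions and \cite{JOP} for transfer operators.

For Theorem \ref{pos} we shorten long interarrival times and measure the gain in energy. Item 3 is an analogue of the phase transition in long-range Ising chains \cite{D,FS}. Its proof is a multiscale Peierls argument in the spirit of \cite{FS}, with density thresholds that vary with the scale as in \cite{DGT}. For Theorem \ref{neg} we lengthen well-chosen interarrival times instead.

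\section{Pressure and transfer operators}

We write $J_n=J(n)=\beta^2\rho_n$, but the definitions below apply to any summable $J$. We set
\[
\D=\{1,2,4,\dots\},\quad\bar K(n)=\sum_{m>n}K(m),\quad\psi_s=M(s)/s,\quad\sigma_s^2=sv_s.
\]
Note that $\sigma_s\geq1$ and $\sigma_s\psi_s\geq1$. Unless stated otherwise, constants $c,C$ may depend on $K$, $\rho$ and $\beta$, and on nothing else.

\subsection{Definitions}

\paragraph{Pressure.}
Interarrival times are called \emph{gaps}. A word $t=(t_1,\dots,t_k)$ of gaps defines points $\tau_0=0$ and $\tau_i=t_1+\dots+t_i$. For $F\geq0$ let
\[
H_J(t)=\sum_{0\leq i<j\leq k}J(\tau_j-\tau_i),\qquad w(t)=e^{H_J(t)-F\tau_k}\prod_{i=1}^kK(t_i),\qquad\mathcal Z_k=\sum_tw(t).
\]
For finite or infinite sequences of gaps $x,y$ and $n\geq1$, let $N_x(s)=\#\{i\geq0:\tau_i(x)\leq s\}$ and
\[
W_0(x,y)=\sum_{i,j\geq1}J(\tau_i(x)+\tau_j(y)),\qquad W_n(x,y)=\sum_{i,j\geq0}J(\tau_i(x)+n+\tau_j(y)).
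\]
Thus $W_0$ is the interaction across a point and $W_n$ is the interaction across a gap of size $n$. If $\check t$ denotes the reversed word, then $H_J(tt')=H_J(t)+H_J(t')+W_0(\check t,t')$. A given distance $m$ occurs at most $m$ times in each sum, and at most $k$ times in $W_0(\check t,y)$. Hence
\begin{equation}\label{cross}
|W_n|\leq\sum_mm|J_m|,\qquad|W_0(\check t,y)|\leq\Delta_k:=\sum_m\min(m,k)|J_m|=o(k).
\end{equation}

The following proposition extends \cite[Proposition 4.3]{P} to summable correlations.

\begin{pr}\label{char}
The limit $\cP(J,F)=\lim\frac1k\log\mathcal Z_k$ exists uniformly in $F\geq0$. The function $\Psi(F)=\cP(J,0)-\cP(J,F)$ is continuous, concave and strictly increasing, with $\Psi(F)\geq F$. Moreover
\[
h_c^a(\beta)=-\beta^2/2-\cP(J,0),\qquad\Psi(f_\beta(\delta))=\delta\quad(\delta>0).
\]
\end{pr}

\begin{proof}
By \eqref{cross}, $|\log\mathcal Z_{kr}-r\log\mathcal Z_k|\leq r\Delta_k$. Comparing $\mathcal Z_k$ and $\mathcal Z_r$ with $\mathcal Z_{kr}$ shows that $\frac1k\log\mathcal Z_k$ is uniformly Cauchy. These functions of $F$ are continuous and convex, with slope at most $-1$, which gives the properties of $\Psi$.

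Let $u=h+\beta^2/2$. By \eqref{ann}, the series $\sum_ne^{-Fn}Z^a_{n,\beta,h}$ and $\sum_ke^{uk}\mathcal Z_k$ agree up to a bounded factor, which comes from the pairs containing the origin. They converge if $u+\cP(J,F)<0$ and diverge if $u+\cP(J,F)>0$. Since $Z^a_{n,\beta,h}\geq e^uK(n)$, we have $F^a\geq0$, and the result follows.
\end{proof}

\paragraph{Truncation.}
For $s\in\D$ define
\[
\Theta_s(t)=\sum_{i,j=0}^k\Big(1-\frac{|\tau_i-\tau_j|}s\Big)_+=\frac1s\sum_I\#\{i:\tau_i\in I\}^2,
\]
where $I$ runs over the intervals of $s$ consecutive integers. Splitting intervals into two halves gives $\Theta_{2s}\leq2\Theta_s$. The number of pairs of points at distance at most $s$ is bounded by $\Theta_{2s}$.

Given a decomposition $J=J'+J''$ and $s,\ell\in\D$, set
\[
J^\ell=J'+J''\ind{[1,\ell]},\qquad b_s=\sup_{n>s/2}|J''_n|,\qquad\eta_\ell=\frac2\ell\sum_{s\in\D,\,s>\ell}sb_s.
\]
Grouping distances into the intervals $(s/2,s]$, we get for $r\leq\ell$ in $\D$ and $|\eta|\leq\eta_\ell$:
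\begin{equation}\label{trunc}
|H_J-H_{J^r}|\leq\eta_r\Theta_r,\qquad|H_{J^\ell}+\eta\Theta_\ell-H_{J^r}|\leq\eta_r\Theta_r.
\end{equation}
The Hamiltonian $H_J+\eta\Theta_s$ is that of the pair interaction $J_n+2\eta(1-n/s)_+$, plus the constant $\eta(k+1)$. Its pressure, written $\cP(H_J+\eta\Theta_s,F)$, is the pressure of this pair interaction plus $\eta$.

\subsection{Eigenmeasures}

On the compact space $\Sigma=(\mathbb N^*\cup\{\infty\})^{\mathbb N^*}$ the potential $G(x)=\sum_{j\geq1}J(\tau_j(x))$, with $J(\infty)=0$, is continuous. The transfer operator
\[
\mathcal Lg(x)=\sum_{1\leq n<\infty}K(n)e^{-Fn+G(nx)}g(nx)
\]
acts on $C(\Sigma)$. By the Schauder--Tychonoff theorem there is a probability measure $\nu$ with $\mathcal L^*\nu=\lambda\nu$ for some $\lambda>0$. We call it an \emph{eigenmeasure} of $(J,F)$. Iteration shows that $\nu$ gives no mass to infinite gaps and that, for a word $t$ with $k$ letters,
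\begin{equation}\label{eig}
\nu(\{t\}\times dy)=\lambda^{-k}w(t)e^{W_0(\check t,y)}\nu(dy).
\end{equation}
Summing over $t$ and using \eqref{cross} gives $\lambda=e^{\cP(J,F)}$. Since $\mathcal L$ is norm continuous in $(J,F)\in\ell^1\times[0,\infty)$, a weak limit of eigenmeasures is an eigenmeasure for the limiting parameters.

Write $\langle\cdot\rangle$ for integration against $\nu\otimes\nu$. Suppose that the series $W_n$ converge absolutely almost surely and that $\langle e^{W_0}\rangle<\infty$. We define a law $Q$ on $(t_i)_{i\in\mathbb Z}$ by giving $x=(t_0,t_{-1},\dots)$ and $y=(t_1,t_2,\dots)$ the distribution $e^{W_0(x,y)}\nu(dx)\nu(dy)/\langle e^{W_0}\rangle$.

We have $G(ny)+W_0(x,ny)=W_n(x,y)=G(nx)+W_0(nx,y)$. So by \eqref{eig}, the triple formed by the past, the gap and the future has the same law at $t_0$ and at $t_1$. This law is proportional to $K(n)e^{-Fn+W_n(x,y)}\nu(dx)\nu(dy)$. Thus $Q$ is stationary and
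\begin{equation}\label{gap}
Q(t_1=n)=\frac{K(n)e^{-Fn}\langle e^{W_n}\rangle}{\sum_mK(m)e^{-Fm}\langle e^{W_m}\rangle}.
\end{equation}
It is also ergodic. Indeed, the forward and backward Birkhoff averages of a bounded local function have the same limit almost surely. They are independent under the equivalent measure $\nu\otimes\nu$, so the limit is constant.

\begin{lem}\label{jensen}
Assume $\sum n|J_n|<\infty$ and write $N(s)=N_y(s)$. If $F>0$, then $-E_Qt_1$ is a subgradient of $\cP(J,\cdot)$ at $F$. For $F,\eta\geq0$,
\[
\cP(H_J-\eta\Theta_s,F)\geq\cP(J,F)-2\eta E_QN(s).
\]
\end{lem}

\begin{proof}
Since $W_0$ is bounded, the law of $(t_1,\dots,t_k)$ under $Q$ is at most $C\lambda^{-k}w(t)$. Apply Jensen's inequality to $e^{(F-F')\tau_k}$ and to $e^{-\eta\Theta_s}$, and use $E_Q\Theta_s\leq2(k+1)E_QN(s)$.
\end{proof}

\subsection{Periodic measures}

For $F>0$ and $k\in\D$, let $Q_k$ be the law on $k$-periodic sequences $(t_i)_{i\in\mathbb Z}$ with weight
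\[
e^{\cH(t)}\prod_{i=1}^kK(t_i)e^{-Ft_i},\qquad\cH(t)=\sum_{i=1}^k\sum_{j\geq i}J(t_i+\dots+t_j).
\]
It is stationary. The energy $\cH$ has one term for each \emph{window}, meaning an interval of indices taken modulo $k$. By \eqref{cross} the normalizing constant is $\mathcal Z_ke^{o(k)}$. Hence, with $\mu_k(F)=E_{Q_k}t_1$,
\begin{equation}\label{slope}
\Psi(F)-\Psi(F/2)=\lim_{k\to\infty}\int_{F/2}^F\mu_k(F')\,dF'.
\end{equation}
The inequalities $\Theta_{2s}\leq2\Theta_s$ and \eqref{trunc} hold for periodic sequences, with the same proof, when all sums are taken per period.

\section{Proof of Theorem \ref{hom}}

In case (a) we take $J'=\beta^2\rho'$ and $J''=\beta^2\rho''$. In case (b) we take $J'=0$ and $J''=J$. Let
\[
\varepsilon=\sum_{s\in\D}b_s\sigma_s^2,\qquad\varepsilon_\ell=\sum_{s\in\D,\,s>\ell}b_s\sigma_s^2.
\]
Since $v_n\leq v_{2n}\leq2v_n$, the quantity $\varepsilon$ is at most a numerical multiple of $\|J''\|_K$, and $\eta_\ell\sigma_\ell^2\leq2\varepsilon_\ell$. For $\ell\in\D$, let $\cE_\ell$ be the set of eigenmeasures of $(J^\ell,F)$ with $0\leq F\leq1/\ell$. Let $W_n^\ell$ denote $W_n$ computed with $J^\ell$.

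\paragraph{A criterion.}
We first reduce the theorem to three uniform estimates.

\begin{pr}\label{crit}
Assume that $\varepsilon<\infty$ and that, for all $s\leq\min(\ell,\ell')$ in $\D$, $\nu\in\cE_\ell$, $\nu'\in\cE_{\ell'}$ and $n\geq0$,
\begin{enumerate}
\item[(i)] $\nu(N(s))\leq C\sigma_s$;
\item[(ii)] $\nu\otimes\nu'(e^{2W_n^s})\leq C$.
\end{enumerate}
Assume also that
\begin{enumerate}
\item[(iii)] $\sup_{F\leq1/\ell}|\cP(J,F)-\cP(J^\ell,F)|=o(\psi_\ell)$ as $\ell\to\infty$.
\end{enumerate}
Then \eqref{sharp} holds.
\end{pr}

\begin{proof}
\textit{Step 1: Approximation.} For $R\leq\ell$ in $\D$ we have $|W_n^\ell-W_n^R|\leq\sum_{R<s\leq\ell}b_sN_x(s)N_y(s)$. By (i), the mean of this bound is at most $C\varepsilon_R$. Use $|e^u-e^{u'}|\leq(e^u+e^{u'})\min(1,|u-u'|)$, the Cauchy--Schwarz inequality and (ii). For $\nu\in\cE_\ell$ this gives
\begin{equation}\label{approx}
\sup_n\big|\langle e^{W_n^\ell}\rangle-\langle e^{W_n^R}\rangle\big|\leq C\varepsilon_R^{1/2}.
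\end{equation}
For fixed $R$, the functions $W_n^R$ are continuous on $\Sigma^2$ and tend uniformly to $0$ as $n\to\infty$.

Let $\cE_\infty$ be the set of weak limit points of $\cE_\ell$ as $\ell\to\infty$. Its elements are eigenmeasures of $(J,0)$ and satisfy (i) and (ii) for every $s$. Hence, for $\nu,\nu'\in\cE_\infty$, the series $W_n$ converge absolutely $\nu\otimes\nu'$-almost surely, and $\nu\otimes\nu'(e^{2W_n})\leq C$ by Fatou's lemma. So \eqref{approx} also holds for $\ell=\infty$.

\textit{Step 2: Uniqueness of the limit.} Let $\nu,\nu'\in\cE_\infty$. They have the same eigenvalue, so $\bar\nu=(\nu+\nu')/2$ is an eigenmeasure. The two-sided measures built from $\nu$ and from $\bar\nu$ are well defined, stationary and ergodic. The first is absolutely continuous with respect to the second, so they coincide. Dividing by $e^{W_0}$ shows that $\nu\otimes\nu$ is proportional to $\bar\nu\otimes\bar\nu$. Hence $\nu=\nu'$.

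\textit{Step 3: Conclusion.} Let $\gamma(n)=\langle e^{W_n}\rangle>0$, computed with the unique element of $\cE_\infty$. By Steps 1 and 2, $\gamma(n)\to1$ as $n\to\infty$. Moreover $\langle e^{W_n^\ell}\rangle\to\gamma(n)$ as $\ell\to\infty$, uniformly in $n$ and in $\nu\in\cE_\ell$. Put $K_\beta(n)=K(n)\gamma(n)/\sum_mK(m)\gamma(m)$. By \eqref{gap}, the two-sided measures for $(J^\ell,F)$ satisfy
\[
Q(t_1=n)=(1+o(1))K_\beta(n)e^{-Fn},
\]
uniformly in $n$ and in $F\leq1/\ell$.

Given a small $F$, choose $\ell\in\D$ with $1/2<F\ell\leq1$. Then $\psi_\ell\leq C\Psi_0(F)$. Integrating the subgradient of Lemma \ref{jensen} over $(0,F]$ and using (iii), we obtain
\[
\Psi(F)\sim\sum_{n\geq1}K_\beta(n)(1-e^{-Fn})\sim c_\beta^{-1}\Psi_0(F)\qquad(F\searrow0).
\]
Here $c_\beta=\sum nK(n)/\sum nK_\beta(n)$ if $K$ has finite mean, and $c_\beta=\lim K(n)/K_\beta(n)$ otherwise. Proposition \ref{char} now gives \eqref{sharp}.
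\end{proof}

\paragraph{Case (a).}
In this paragraph $C$ denotes numerical constants. Let $\Lambda=\exp\sum n|J'_n|$. By assumption $\varepsilon\leq C\varepsilon_0\Lambda^{-7}$.

By a \emph{model of scale} $\ell\in\D$ we mean a Hamiltonian $H^{\ell,\eta}=H_{J^\ell}+\eta\Theta_\ell$ with $|\eta|\leq\eta_\ell$, a parameter $F\in[0,1/\ell]$, and an eigenmeasure $\nu$ of the corresponding pair interaction. For such a model set
\[
A(x)=\frac12\sum_{s\in\D,\,s\leq\ell}b'_sN_x(s)^2,\qquad b'_s=b_s+2|\eta|\ind{\{s=\ell\}}.
\]
Then $\sum b'_s\sigma_s^2\leq5\varepsilon$, and
\begin{equation}\label{WA}
|W_n(x,y)|\leq\log\Lambda+A(x)+A(y)\qquad(n\geq0).
\end{equation}
Define
\[
D=\nu(e^{4A}),\qquad B=\max_{s\in\D,\,s\leq\ell}\nu\Big(\exp\frac{N(s)^2}{(192\Lambda^2\sigma_s)^2}\Big).
\]
Both are finite, because $N(s)\leq s+1$. For $\varepsilon_0$ small, H\"older's inequality gives
\begin{equation}\label{DB}
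D\leq B^{\zeta},\qquad\zeta=10\varepsilon(192\Lambda^2)^2\leq C\varepsilon_0\Lambda^{-3}.
\end{equation}

The next lemma compares $\nu$ with the weights $\tilde w(t)=\lambda^{-k}w(t)$ of the pair interaction, which carry no boundary term.

\begin{lem}\label{bdry}
For every $k$ and every set $E$ of words with $k$ letters,
\[
\tilde w(E)\leq\Lambda D^{5/4},\qquad\nu\big((t_1,\dots,t_k)\in E\big)\leq\Lambda^{3/2}D\,\tilde w(E)^{1/2}.
\]
\end{lem}

\begin{proof}
By \eqref{eig}, the word $t$ has probability $\tilde w(t)V(t)$, where $V(t)=\nu(e^{W_0(\check t,\cdot)})$. By \eqref{WA} and Jensen's inequality, $V(t)$ and $1/V(t)$ are both at most $\Lambda D^{1/4}e^{A(\check t)}$. The weight $\tilde w$ is invariant under reversal, so
\[
S:=\sum_t\tilde w(t)e^{2A(t)}=\sum_t\tilde w(t)e^{2A(\check t)}<\infty.
\]
Since $A(t)\leq A(ty)$, the Cauchy--Schwarz inequality gives
\[
S^2\leq\sum_t\tilde w(t)V(t)e^{4A(t)}\ \sum_t\frac{\tilde w(t)}{V(t)}\leq D\cdot\Lambda D^{1/4}S.
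\]
Thus $\tilde w(E)\leq S\leq\Lambda D^{5/4}$. Applying the Cauchy--Schwarz inequality again, $\sum_E\tilde wV\leq\Lambda D^{1/4}S^{1/2}\tilde w(E)^{1/2}$, which gives the second bound.
\end{proof}

\begin{pr}\label{induction}
If $\varepsilon_0$ is small enough, every model of every scale satisfies $B\leq14\Lambda^2$.
\end{pr}

\begin{proof}
We argue by induction on the scale.

\textit{Step 1: Consequences of the bound at scale $r$.} Suppose that $B\leq14\Lambda^2$ for all models of scale $r$. Then $D\leq2$ by \eqref{DB}, and \eqref{WA} gives
\[
(\sqrt2\Lambda)^{-1}\leq\langle e^{W_n}\rangle\leq\sqrt2\Lambda,\qquad\langle e^{2W_n}\rangle\leq2\Lambda^2.
\]
By \eqref{gap}, $Q(t_1=n)\geq K(n)e^{-Fn}/(2\Lambda^2)$, so $E_Qt_1\geq M(r)/(6\Lambda^2)$. By the Cauchy--Schwarz and Jensen inequalities,
\[
E_QN(r)\leq2\Lambda^2\nu(N(r)^2)^{1/2}\leq C\Lambda^5\sigma_r.
\]
Recall that $\eta_r\sigma_r\leq2\varepsilon_r/\sigma_r\leq2\varepsilon_r\psi_r$. For $|\eta|\leq\eta_r$ and $F\leq1/r$, Lemma \ref{jensen} then yields
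\begin{align}
\cP\big(H^{r,\eta},\tfrac1{2r}\big)-\cP\big(H^{r,\eta},\tfrac1r\big)&\geq\frac{\psi_r}{12\Lambda^2},\label{drift}\\
\cP(H^{r,\eta_r},F)-\cP(H^{r,-\eta_r},F)&\leq C\Lambda^5\varepsilon_r\psi_r\leq\frac{\psi_r}{24\Lambda^2}.\label{width}
\end{align}

\textit{Step 2: Comparison with smaller scales.} Consider a model of scale $\ell$, and assume the proposition for all scales $r\leq\ell/2$. For such $r$, \eqref{trunc}, \eqref{drift} and \eqref{width} give
\[
\cP(H^{\ell,\eta},F)\geq\cP\big(H^{r,-\eta_r},\tfrac1{2r}\big)\geq\cP\big(H^{r,\eta_r},\tfrac1r\big)+\frac{\psi_r}{24\Lambda^2}.
\]
We also have $H^{\ell,\eta}\leq H^{r,\eta_r}$. Hence, on $\{\tau_k\leq s\}$, the weight $\tilde w$ is at most $e^{4\varepsilon+s/r-k\psi_r/(24\Lambda^2)}$ times the normalized weight of $(H^{r,\eta_r},1/r)$. The factor $e^{4\varepsilon}$ accounts for the additive constants in the two Hamiltonians. Apply the first bound of Lemma \ref{bdry} at scale $r$ and the second at scale $\ell$. We get
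\begin{equation}\label{tail}
\nu(\tau_k\leq s)\leq2\Lambda^2D\exp\Big(\frac s{2r}-\frac{k\psi_r}{48\Lambda^2}\Big),
\end{equation}
where $D$ refers to the model of scale $\ell$.

\textit{Step 3: Choice of $r$.} Let $s\leq\ell$ be in $\D$ and let $96\Lambda^2\sigma_s<k\leq s$. Then $s\geq2$ and $M(s/2)\geq s/(2\sigma_s)>48\Lambda^2s/k$. Let $r\in\D$ be minimal with $M(r)\geq48\Lambda^2s/k$. Since $M(1)\leq1$, we have $2\leq r\leq s/2$. The exponent in \eqref{tail} is at most $-k\psi_r/(96\Lambda^2)$, and by minimality
\[
k\psi_r\geq\frac k{2M(r/2)}\cdot\frac{M(r/2)^2}{r/2}\geq\frac{k^2}{96\Lambda^2\sigma_s^2}.
\]
Therefore
\[
\nu(N(s)>k)\leq2e\Lambda^2D\exp\big(-k^2/(96\Lambda^2\sigma_s)^2\big).
\]
This bound is trivial for the other values of $k$. In particular it holds at scale $\ell=1$, which starts the induction. Integrating it, with $N^2\leq2(N-1)^2+2$, gives $B\leq7\Lambda^2D\leq7\Lambda^2B^\zeta$. Since $B$ is finite, $B\leq14\Lambda^2$ when $\varepsilon_0$ is small.
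\end{proof}

Condition (i) of Proposition \ref{crit} follows from the bound on $B$. Condition (ii) follows from \eqref{WA} and $D\leq2$. By \eqref{trunc}, both $\cP(J,F)$ and $\cP(J^\ell,F)$ lie between $\cP(H^{\ell,-\eta_\ell},F)$ and $\cP(H^{\ell,\eta_\ell},F)$. So (iii) follows from \eqref{width} and $\varepsilon_\ell\to0$. This proves case (a).

\paragraph{Case (b).}
Now $W_n^s\leq C$ for all $n$ and $s$, so (ii) holds. Let $s\in\D$ be so large that $J_n\leq0$ for $n>s$, and let $F\leq1/s$. Let $\nu_s$, $\lambda_s$ and $Q^s$ be associated with $(J^s,F)$.

Under $\nu_s$ or $Q^s$, the law of one gap given all the others is proportional to $K(n)e^{-Fn+W^s_n}$. We have $W_n^s=0$ for $n>s$, and $\sum_{s<n\leq2s}K(n)\geq c\psi_s$ because $\alpha<1$. So each gap exceeds $s$ with conditional probability at least $c\psi_s$. Let $\Upsilon$ be the number of gaps that precede the first such gap. Then $\Upsilon\geq k$ has probability at most $e^{-ck\psi_s}$, and in particular $E_{Q^s}N(s)\leq C/\psi_s$. By \eqref{trunc} and Lemma \ref{jensen}, for $s\leq\ell\leq\infty$,
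\[
0\leq\cP(J^s,F)-\cP(J^\ell,F)\leq C\eta_s/\psi_s\leq C\varepsilon_s\psi_s.
\]
The case $\ell=\infty$ is (iii).

Next let $\nu$ be an eigenmeasure of $(J^\ell,F)$, with eigenvalue $\lambda$, where $\ell\geq s$ and $F\leq1/\ell$. A word $t$ with $\tau_k\leq s$ has the same weight $w(t)$ for $J^s$ and $J^\ell$. By \eqref{eig}, its $\nu$-probability is at most $C\lambda^{-k}w(t)$. The $\nu_s$-probability of seeing $t$ followed by a gap larger than $s$ is at least $c\psi_s\lambda_s^{-k}w(t)$. Summing over $t$ and $k$,
\[
\nu(N(s))=\sum_{k\geq0}\nu(\tau_k\leq s)\leq\frac C{\psi_s}\,\nu_s\big(e^{C\varepsilon_s\psi_s\Upsilon}\big)\leq\frac C{\psi_s}\leq C\sigma_s
\]
for large $s$. For bounded $s$, (i) is trivial. This completes the proof of Theorem \ref{hom}. \qed

\section{Proof of Theorem \ref{pos}}

We work under the periodic measure $Q_k$, with $0<F\leq1$, and write $E$ for its expectation. Fix $n_0$ such that $\rho$ is positive and nonincreasing on $[n_0,\infty)$. Lowering a gap from $n>n_0$ to $n_0$, in every period, decreases no term of $\cH$. Let $\Gamma_n\geq0$ be the increase of $\cH$ when this is done to $t_0$. It is a function of the other gaps, and
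\begin{equation}\label{dom}
Q_k(t_0=n\mid\text{other gaps})\leq\frac{K(n)}{K(n_0)}e^{-F(n-n_0)-\Gamma_n}\qquad(n>n_0).
\end{equation}
In particular $\mu_k(F)\leq C\sum nK(n)e^{-Fn}$. By \eqref{slope}, $\Psi\leq C\Psi_0$ on $[0,1]$, which proves item 1.

For items 2 and 3, it is enough by \eqref{slope} to bound $\mu=\limsup_k\mu_k(F)$ uniformly in $F$. Take a subsequence along which $\mu_k(F)\to\mu$ and $Q_k(t_0=n)\to q(n)$ for every $n$. By \eqref{dom}, $\mu=\sum nq(n)<\infty$. So we may always assume that $k$ is large compared with the scales under consideration.

\begin{proof}[Proof of item 2]
Summability of $\rho$ and \eqref{div} imply $1\leq a\leq2\alpha$. We only use $K$ through the upper bound \eqref{dom}. If $\alpha\geq1$, we replace $K$ in that bound by a multiple of $n^{-1-\alpha'}$, with $a/2<\alpha'<1$, for which \eqref{div} still holds. We may therefore assume $\alpha<1$. Then
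\[
g(s):=J(s)/\bar K(s)^2
\]
is regularly varying with index $2\alpha-a\geq0$, and $\sum_sg(s)/s=\infty$.

Let $x_i=t_{-1}+\dots+t_{-i}$, $y_i=t_1+\dots+t_i$ and $z_i=x_i+y_i$. Put
\[
U_r=\sum_{i,j=1}^rJ(x_i+n_0+y_j),\qquad R_n=J(\max(n,n_0))^{-1/2}.
\]
Keeping only the windows that extend at most $r$ steps on each side of $t_0$, we see that
\begin{equation}\label{gain}
\Gamma_n\geq U_r-r^2J(n).
\end{equation}
In particular $\Gamma_n\geq U_r-1$ if $r\leq R_n$. Let $\cF_r$ be generated by the gaps whose index lies outside $[-r,r]$ modulo $k$.

\textit{Step 1: A recursion.} Let $\xi=(1-\alpha)/2$. We construct numbers $\varphi(r)$ for $r\in\D$, independent of $k$ and $F$, with $\varphi(1)=1$ and
\begin{equation}\label{phi}
E[e^{-U_r}\mid\cF_r]\leq\varphi(r),\qquad2^{-\xi}\varphi(r)\leq\varphi(2r)\leq\varphi(r).
\end{equation}
We extend $\varphi$ by $\varphi=1$ on $[0,1)$ and $\varphi=\varphi(r)$ on $[r,2r)$. Suppose that it has been constructed up to $r$. Then $\varphi(u)\leq C(r/(1+u))^\xi\varphi(r)$ for $0\leq u\leq r$.

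Let $0<|i|\leq2r$ and $d=2r-|i|$. By \eqref{dom}, \eqref{gain} and stationarity,
\[
Q_k(t_i=n\mid\cF_{2r})\leq CK(n)\,\varphi(\min(d,R_n,r)).
\]
This is trivial for $n\leq n_0$. Let $s$ satisfy $R_s\geq r$. Since $a/2<1$, we have $r/R_n\leq C\max(1,s/n)$. As $\xi<1-\alpha$, Karamata's theorem gives
\[
E[\min(t_i,s)\mid\cF_{2r}]\leq C\varphi(r)\Big(\frac{2r}{1+d}\Big)^\xi s\bar K(s).
\]
Now $\ind{\{z_{2r}>s\}}\leq\sum_{0<|i|\leq2r}\min(t_i,s)/s$. In the term of index $i$, condition first on $\cF_{|i|-1}$, for which $t_i$ is measurable. This produces a factor $\varphi(\min(|i|-1,r))\leq C(2r/|i|)^\xi\varphi(r)$. Summing over $i$, we obtain
\[
E\big[e^{-U_r}\ind{\{z_{2r}>s\}}\mid\cF_{2r}\big]\leq C_1r\varphi(r)^2\bar K(s),
\]
with $C_1$ independent of $r$.

Let $s_r$ be the smallest integer $s\geq n_0$ such that $R_s\geq r$ and $2C_1r\varphi(r)\bar K(s)\leq1$. Put $\gamma_r=r^2J(s_r)\leq1$. On $\{z_{2r}\leq s_r\}$ we have $U_{2r}-U_r\geq r^2J(s_r+n_0)\geq c\gamma_r$. Hence, for some $c'\in(0,1)$,
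\[
E[e^{-U_{2r}}\mid\cF_{2r}]\leq(1-c'\gamma_r)\varphi(r)+c'\gamma_r\varphi(r)/2.
\]
So we can set $\varphi(2r)=(1-c_0\gamma_r)\varphi(r)$, with $c_0=\min(c'/2,1-2^{-\xi})$.

\textit{Step 2: Polynomial decay of $\varphi$.} For large $r$, the minimality of $s_r$ implies that $\gamma_r\geq c$ or $r\varphi(r)\bar K(s_r)\geq c$. In both cases $\gamma_r\geq c\min(1,g(s_r)/\varphi(r)^2)$, so that
\begin{equation}\label{flow}
\varphi(2r)^2\leq\varphi(r)^2-c\min\big(\varphi(r)^2,g(s_r)\big).
\end{equation}
The sequence $r\varphi(r)$ increases, by a factor at most $2$ at each step. Hence $s_r\to\infty$ and $s_r\leq s_{2r}\leq Cs_r$. It follows that $\sum_{r\in\D}g(s_r)=\infty$ and that $\liminf g(s_{2r})/g(s_r)\geq1$.

By the first property and \eqref{flow}, the inequality $\varphi(r)^2\leq g(s_r)$ holds for infinitely many $r$. By the second property and \eqref{flow}, it passes from $r$ to $2r$ when $r$ is large. So it holds for all large $r$, and \eqref{flow} gives $\varphi(u)\leq C(1+u)^{-\xi'}$ for some $\xi'\in(0,1)$.

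\textit{Step 3: A linear inequality for $\mu$.} Let $\zeta>0$ be small, let $n$ be large and put $r=\lceil n^\zeta R_n\rceil$. We have $J(\lfloor n/4\rfloor+n_0)\geq2J(n)$. So by \eqref{gain}, $\Gamma_n\geq r^2J(n)\geq n^{2\zeta}$ on $\{z_r\leq n/4\}$.

On the complementary event we use $1\leq\frac4n\sum_{0<|i|\leq r}t_i$. Conditioning on $\cF_{|i|-1}$ gives $E[e^{-\Gamma_n}t_i]\leq e\,\varphi(\min(|i|-1,R_n))\mu_k$. Therefore
\[
E e^{-\Gamma_n}\leq e^{-n^{2\zeta}}+C\frac{\mu_k}n\,rR_n^{-\xi'}\leq e^{-n^{2\zeta}}+C\mu_kn^{\alpha-\zeta-1},
\]
where the last step uses $a/2\leq\alpha$ and the smallness of $\zeta$. By \eqref{dom}, for large $n_1$,
\[
\mu=\sum_nnq(n)\leq n_1+C+C\mu\sum_{n>n_1}K(n)n^{\alpha-\zeta}.
\]
The series converges, so the last term is at most $\mu/2$ for some $n_1$ independent of $F$. Since $\mu$ is finite, $\mu\leq2(n_1+C)$.
\end{proof}

\begin{proof}[Proof of item 3]
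In this proof, constants do not depend on $\beta$. For $n\geq n_0$ we have $cn^{-2}\leq\rho_n\leq C/n$.

\textit{Step 1: Contours.} Choose $\theta\geq2n_0$ such that $\rho_n\leq\rho_{n_0}/2$ for $n\geq\theta/2$, and put $\theta_j=\theta(1-2^{-j-1})$. Let $k_0=1$, let $k_1\in\D$ be a large constant, and let $k_{j+1}=k_j^{16}$ for $j\geq1$.

A \emph{block of level} $j$ is an interval of indices $(ik_j,(i+1)k_j]$. Its length $t(B)$ is the sum of its gaps. The block is \emph{bad} if $t(B)>\theta_jk_j$. We write $3B$ for the union of $B$ and its two neighbours.

Suppose that a given block $B_0$ is bad. Its \emph{contour} $\cT$ is the smallest family of blocks that contains $B_0$ and has the following property: if $B\in\cT$ has level $j\geq1$, then all bad blocks of level $j-1$ in $3B$ belong to $\cT$. The blocks of level $0$ in $\cT$ are called \emph{leaves}. Let $t'$ be obtained by lowering to $n_0$ the gaps at the leaves. By induction on $j$,
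\begin{equation}\label{dense}
t'(b)\leq\theta_{j-1}k_{j-1}\quad\text{if $B\in\cT$ has level $j$ and $b\subset3B$ has level $j-1$.}
\end{equation}
Indeed, such a block $b$ either is not bad, or is a leaf, or belongs to $\cT$ and is covered by the induction hypothesis.

\textit{Step 2: Energy gain.} Give a block of level $j$ the cost $\log k_{j+1}=16^j\log k_1$, and let $|\cT|$ be the total cost of $\cT$. We claim that
\begin{equation}\label{peierls}
\cH(t')-\cH(t)\geq c\beta^2|\cT|.
\end{equation}
Call $B\in\cT$ of level $j\geq1$ \emph{heavy} if it contains a block $b$ of level $j-1$ with $t(b)\geq k_j^{1/2}$. The bad blocks of level $j-1$ inside $B$ have total length at least $(\theta_j-\theta_{j-1})k_j$. So if $B$ is not heavy, there are at least $\theta2^{-j-1}k_j^{1/2}\geq32$ of them. They belong to $\cT$, and together they cost at least twice as much as $B$. Hence the heavy blocks and the leaves account for at least half of $|\cT|$.

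Each leaf gains at least $\beta^2\rho_{n_0}/2$ from the window consisting of that single gap. For a heavy block $B$, consider the windows made of $b$, of $i$ gaps to its left and of $i'$ gaps to its right, with $k_j^{1/16}\leq i,i'\leq k_j^{1/8}$. These windows lie in $3B$. In $t$ their length is at least $k_j^{1/2}$. In $t'$ it lies between $n_0$ and $3\theta(i+i')$, by \eqref{dense}. If $k_1$ is large, their total gain is at least
\[
c\beta^2\sum_{i,i'}(i+i')^{-2}-C\beta^2k_j^{1/4}k_j^{-1/2}\geq c\beta^2\log k_{j+1}.
\]
The number of gaps in these windows is strictly between $k_{j-1}$ and $k_j$. So a window is used at one level only, and by at most three blocks. No other term of $\cH$ decreases, and \eqref{peierls} follows.

\textit{Step 3: Entropy.} Given $\cT$, the sequence $t$ is determined by $t'$ and the gaps at the leaves. Summing the weights $K$ over these gaps, we find for large $\beta$
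\[
Q_k(\text{the contour of $B_0$ is }\cT)\leq K(n_0)^{-\#\text{leaves}}e^{-c\beta^2|\cT|}\leq e^{-2|\cT|}.
\]
Each contour can be arranged as a tree, in which the children of $B$ are blocks of the level below lying in $3B$. Let $p_j$ be the sum of $e^{-2\,\mathrm{cost}}$ over all such trees with a given root of level $j$. Then $p_0=k_1^{-2}$ and $p_j\leq k_{j+1}^{-2}(1+p_{j-1})^{3k_j}$. By induction $p_j\leq ek_{j+1}^{-2}$.

A gap larger than $\theta k_j$ makes its block of level $j$ bad. Hence $\sum_{n>\theta k_j}q(n)\leq ek_{j+1}^{-2}$, and
\[
\mu\leq\theta+\sum_{j\geq0}\theta k_{j+1}\cdot ek_{j+1}^{-2}\leq C.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{neg}}

\begin{proof}
If $a>2\min(\alpha,1)$, the result follows from Theorem \ref{hom}: use case (a) with $\rho''=0$ if $a>2$, and case (b) otherwise. We assume from now on that $\kappa:=a/2\leq\min(\alpha,1)$.

Take $J'=0$ in \eqref{trunc}, so that $\eta_\ell\leq C\ell^{-a}$. Fix $n_0$ such that $-J_n\geq cn^{-a}$ for $n\geq n_0$. We work under $Q_k$, with $0<F\leq1$ and $k\geq2/F$, and write $E$ for its expectation. Define
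\[
p(\ell)=Q_k(t_1>\ell),\qquad\vartheta(\ell)=\frac1kE\Theta_\ell,\qquad A=\max_{\ell\in\D,\ \ell\leq1/F}\ell^{-\kappa}\vartheta(\ell)\geq1.
\]
Let $\ell_F$ be the largest element of $\D$ not exceeding $1/F$. For $s\in\D$ we have $EN(s)\leq\vartheta(2s)\leq2\vartheta(s)$. Hence
\begin{equation}\label{count}
EN(s)\leq4As^\kappa\qquad\text{for all real }s\in[1,\ell_F].
\end{equation}
By Markov's inequality, $Q_k(\tau_j\leq s)\geq1/2$ whenever $j\leq s/(2\mu_k)$. So $EN(s)\geq s/(4\mu_k)$, and \eqref{count} gives
\begin{equation}\label{low}
\mu_k(F)\geq cA^{-1}F^{\kappa-1}.
\end{equation}

\textit{Step 1: Large gaps.} Fix $\kappa'\in(0,\kappa]$ with $\kappa'<\min(\alpha,1)$. We show that
\begin{equation}\label{up}
p(\ell)\leq CA\ell^{-\kappa'}\quad(1\leq\ell\leq\ell_F),\qquad\mu_k(F)\leq CAF^{\kappa'-1}.
\end{equation}
Let $\ell\leq\ell_F$ be in $\D$, and condition on the sequence $(\min(t_i,\ell+1))_i$. This determines $\Theta_\ell$ and the energy of the interaction $J^\ell$. Let $X$ have law proportional to $K(n)e^{-Fn}\ind{\{n>\ell\}}$. By \eqref{trunc}, the conditional law of the gaps larger than $\ell$ has density at most $e^{2\eta_\ell\Theta_\ell}$ with respect to that of independent copies of $X$.

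For a function $u\geq0$, apply Jensen's inequality to $\exp\sum_{i\leq k}u(t_i)\ind{\{t_i>\ell\}}$ under the conditional law, and then take expectations. This gives
\begin{equation}\label{ent}
E[u(t_1);t_1>\ell]\leq CA\ell^{-\kappa}+p(\ell)\log E e^{u(X)}.
\end{equation}
Take $u=\ind{(R\ell,\infty)}$. The probability that $X>R\ell$ is at most $\bar K(R\ell)/\bar K(\ell)$. By Potter's bounds we can fix $R\in\D$ such that this ratio is at most $R^{-\kappa'}/4$ for all $\ell$. Then
\[
p(R\ell)\leq CA\ell^{-\kappa'}+\tfrac12R^{-\kappa'}p(\ell),
\]
and iteration gives the first bound in \eqref{up}.

Next take $\ell=\ell_F$ and $u(n)=Fn/2$. We have $Ee^{u(X)}\leq e^2\bar K(\ell)/(\bar K(\ell)-\bar K(2\ell))\leq C$. So \eqref{ent} gives $E[t_1;t_1>\ell_F]\leq CAF^{\kappa'-1}$. Summing the first bound in \eqref{up} controls $E\min(t_1,\ell_F)$, and the second bound follows.

\textit{Step 2: Lengthening one gap in each block.} Let $\ell$ attain the maximum in the definition of $A$. If $\ell<n_0$ then $A\leq C$, so assume $\ell\geq n_0$. Choose $r\in\D$ with $\ell^\kappa\leq r<2\ell^\kappa$, and split the period into $k/r$ blocks of $r$ gaps. In each block let $m$ be the largest gap. If $m\leq\ell$, replace its first occurrence by $m+\ell$. Call the resulting sequence $t'$.

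Every block of $t'$ contains a gap larger than $\ell$. So $t'$ has at most $2rk$ pairs of points per period at distance at most $\ell$, and $\Theta_\ell(t')\leq4rk$. These pairs have the same distance in $t$. We compare the remaining contributions to the energy.
\begin{itemize}
\item In $t$, at least $(\Theta_\ell(t)-k)/2-2rk$ other pairs are at distance at most $\ell$. Each contributes at most $-c\ell^{-a}$, except those at distance less than $n_0$. There are at most $n_0^2$ exceptions for each modified gap.
\item The pairs at distance larger than $\ell$ contribute at most $0$ in $t$. In $t'$ they contribute at least $-4rk\eta_\ell$, by \eqref{trunc}.
\end{itemize}
Since $\ell^{-a}r\leq4/r$, we obtain $\cH(t')-\cH(t)\geq c\ell^{-a}\Theta_\ell(t)-Ck/r$. Therefore
\[
E[\cH(t')-\cH(t)]\geq(cA-C)k/r.
\]
Each modification multiplies the rest of the weight by $e^{-F\ell}K(m+\ell)/K(m)$, which is at least $c(m/\ell)^{\alpha+2}$ by Potter's bounds.

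A block of $t'$ has at most two preimages, so the map $t\mapsto t'$ is at most $2^{k/r}$-to-one. By Jensen's inequality, $E\log(Q_k(t')/Q_k(t))\leq(k/r)\log2$. Combining these estimates gives
\begin{equation}\label{Abound}
A\leq C+C\,E\log_+(\ell/m),\qquad m=\max(t_1,\dots,t_r).
\end{equation}

\textit{Step 3: The case $\kappa<\min(\alpha,1)$.} We can take $\kappa'=\kappa$ in \eqref{up}. For $1/\ell\leq x\leq1$, put $s=x^{(1-\kappa)/2}\ell$. If $m\leq x\ell$, then either $\tau_r\leq s$ or $\sum_{i\leq r}\min(t_i,x\ell)>s$. By Markov's inequality, \eqref{count} and \eqref{up},
\[
Q_k(m\leq x\ell)\leq\frac{EN(s)}r+\frac rs\,CA(x\ell)^{1-\kappa}\leq CAx^{\kappa(1-\kappa)/2}.
\]
Thus $E\log_+(\ell/m)=\int_0^1Q_k(m\leq x\ell)\,dx/x\leq C\log(2A)$, and \eqref{Abound} gives $A\leq C$. By \eqref{low} and \eqref{up}, $\mu_k(F)\asymp F^{\kappa-1}$. Summing \eqref{slope} over $F,F/2,F/4,\dots$ yields $\Psi(F)\asymp F^\kappa$, that is, $f_\beta(\delta)\asymp\delta^{2/a}$.

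\textit{Step 4: The case $\kappa=\min(\alpha,1)$.} Since $m\geq1$, \eqref{Abound} gives $A\leq C\log(2/F)$. In \eqref{up} we can take $\kappa'$ arbitrarily close to $\kappa$. Together with \eqref{low} and \eqref{slope}, this yields $\Psi(F)=F^{\kappa+o(1)}$. So the exponent is again $2/a$.
\end{proof}

\end{document}
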